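\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\E}{\mathbb E}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Arithmetic methods in sum-product phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f\in\R[x,y]$ is not a polynomial in a linear form, and let
$A\subset\R$ be finite with $|A+A|=K|A|$. We prove that
$|A+A||f(A,A)|\gtrsim|A|^{33/13}$, improving Shen's exponent $5/2$, and that
$|f(A,A)|\gtrsim K^{-C}|A|^{5/3}$. For a large class of polynomials, including
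all quadratics, all homogeneous polynomials and all those of the form
$u(x)+v(y)$ or $u(x)v(y)$, we replace $5/3$ by the optimal exponent $2-\eps$.
The main tool is a divisor bound for sets with few sums, proved using entropy
and heights.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os and Szemer\'edi \cite{ES} discovered that a finite set of integers
cannot have both few sums and few products. Elekes, Nathanson and Ruzsa
\cite{ENR} extended this to convex functions, and Vu \cite{Vu} asked which
polynomials can take the place of the product. One must exclude the
\emph{degenerate} ones, $Q(L(x,y))$ with $L$ linear. For every other
$f\in\R[x,y]$ and every finite $A\subset\R$, Shen \cite{Sh} proved
\begin{equation}\label{shen}
|A+A||f(A,A)|\gtrsim|A|^{5/2}.
\end{equation}
Write $|A+A|=K|A|$. When $K$ is small, \eqref{shen} gives about $|A|^{3/2}$
values of $f$. One would like to have
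\begin{equation}\label{goal}
|f(A,A)|\gtrsim K^{-C}|A|^{2-\eps},\qquad C=C(\eps,\deg f).
\end{equation}
For $f=xy$ this is a theorem of Elekes and Ruzsa \cite{ER}. Analogues for sets
with few products are due to Pohoata \cite{Po1} and to Harrison, Mudgal and
Schmidt \cite{HMS}.

Later work has treated the special forms $Q(u(x)+v(y))$ and $Q(u(x)v(y))$
separately. For all other $f$, Raz, Sharir and Solymosi \cite{RSS} proved
$|f(A,A)|\gtrsim|A|^{4/3}$, and Solymosi and Zahl \cite{SZ} raised the exponent
to $3/2$. Most special forms are covered by the convexity estimate of Stevens
and Warren \cite{SW}. Das, Pohoata and Sheffer \cite{DPS} studied
$f=g(x+p(y))+q(y)$ with $\deg g\ge2$ and $\deg q\ge1$. For small $K$ they
obtained
\[
|f(A,A)|\gtrsim K^{-12/13}|A|^{20/13-\eps},
\]
with the exponent $18/11$ when $\deg q\ge2$, and they proved \eqref{goal} for
$x^2+y^2$. These results improve Shen's bound for $\max(|A+A|,|f(A,A)|)$, which
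we do not improve further. For a general non-degenerate $f$, however, we know of
no improvement of \eqref{shen}, even for bounded $K$. In the other direction,
the counterexamples of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} and of
Pohoata \cite{Po2} show that a power of $K$ is needed in \eqref{goal}.

In this paper we prove, for every non-degenerate $f$, the two bounds
\[
|A+A||f(A,A)|\gtrsim|A|^{33/13}\qquad\text{and}\qquad
|f(A,A)|\gtrsim K^{-C}|A|^{5/3}
\]
(Theorems \ref{main} and \ref{fivethirds}). We also prove the optimal bound
\eqref{goal} for all non-degenerate special forms, the whole family of
\cite{DPS}, all non-degenerate polynomials that are homogeneous or have degree
at most two in one variable, and generic cubics (Theorem \ref{sharp}). We have
not been able to prove \eqref{goal} for every $f$.

The new ingredient is that a curve such as a hyperbola, a circle or
$g(x)-g(y)=1$ with $\deg g\ge 2$ contains $\lesssim K^C|A|^\eps$ points of
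$A\times A$ (Corollary \ref{divisor}). For $A=\{1,\dots,n\}$ this is the divisor
bound. Chang \cite{Ch} proved a divisor bound in generalized progressions, which
applies when $K$ is bounded; here the dependence on $K$ is polynomial.

We borrow several ideas. Our entropy functional is a relative of the induced
doubling constant of \cite{MRSZ}, and we split it along fibres as in
\cite{GGMT}. Trees of valuations appear in \cite{PZ}. The use of all places of a
number field, with random grids at the archimedean ones, was suggested by
\cite{OAI}. The proof of Theorem \ref{fivethirds} uses the proximity method of
\cite{SZ,DPS}, the squeezing argument of \cite{RSSS} and the count of rich lines
in \cite{ER}.

\section{Algebraic Preliminaries}

We write $X\lesssim Y$ or $X=O(Y)$ if $X\le CY$, where $C$ may depend on the
degrees of the polynomials involved and on $\eps$, but not on their coefficients
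or on $A$. The $m$-fold sumset of $Y$ is $mY$. Throughout,
\[
n=|A|,\qquad |A+A|=Kn,\qquad |f(A,A)|=Mn,
\]
and we may assume that $n$ is large. We write $H$ for Shannon entropy and $I$
for mutual information.

\begin{definition}
A polynomial $f\in\R[x,y]$ is \emph{degenerate} if $f=Q(s)$ for a linear form
$s$. It is \emph{special} if $f=Q(u(x)+v(y))$ or $f=Q(u(x)v(y))$. It is
\emph{exceptional} if $f=Q(w+g(s))$ for independent real linear forms $s,w$.
Here $Q,u,v,g$ are real polynomials in one variable.
\end{definition}

If $f=Q(f_0)$ then $|f(A,A)|\ge|f_0(A,A)|/\deg Q$, so we may always discard $Q$.
Let $f$ be non-degenerate of degree $k$. Then no directional derivative of $f$,
real or complex, vanishes identically. Hence $f$ is constant on at most $k$
complex lines of a given direction, and $f(z+h)-f(z)\not\equiv0$ for $h\neq0$.
If $f$ is also exceptional then, after possibly interchanging $x$ and $y$,
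\begin{equation}\label{exc}
f=Q(g(x+\beta y)+cy),\qquad \deg g\ge2,\quad c\neq0.
\end{equation}

Besides B\'ezout's theorem we use the following results.

\begin{theorem}[Pl\"unnecke, Ruzsa \cite{Ru}]\label{PR}
For finite sets $A,B$ in an abelian group, $|iA-jA|\le K^{i+j}|A|$ and
$|A+A||B|\le|A+B|^2$.
\end{theorem}

\begin{theorem}[Szemer\'edi--Trotter, Sz\'ekely \cite{Sz}]\label{ST}
Between $P$ points and $L$ simple curves in $\R^2$, any two of which meet at
most once, there are $\lesssim(PL)^{2/3}+P+L$ incidences. In particular, for
$r\ge2$ there are $\lesssim P^2/r^3+P/r$ lines through at least $r$ of the
points.
\end{theorem}

\begin{theorem}[Solymosi--Zahl \cite{SZ}]\label{SZ}
If $f$ is not special, then $M\gtrsim n^{1/2}$.
\end{theorem}

\begin{theorem}[Stevens--Warren \cite{SW}]\label{SW}
If each of $\varphi_1,\varphi_2$ is strictly convex or strictly concave, then
\[
|A_1+A_2|\,|\varphi_1(A_1)+\varphi_2(A_2)|\gtrsim(|A_1||A_2|)^{49/38-\eps}
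\]
for all finite $A_1,A_2\subset\R$.
\end{theorem}

\begin{theorem}[Das--Pohoata--Sheffer {\cite[Theorem 1.5]{DPS}}]\label{DPS}
Let $f=g(x+p(y))+q(y)$ with $\deg g\ge2$ and $\deg q\ge1$. There is
$c=c(\eps,\deg f)>0$ such that if $K\le cn^{1/2}$, then
\[
M\gtrsim n^{-\eps}\min\big(n^{7/13}K^{-12/13},\ n^{2/3}K^{-4/3}\big).
\]
\end{theorem}

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute
value $|\cdot|_p$ of $\mathbb Q$, where $p\le\infty$. Put
$w_v=[L_v:\mathbb Q_p]/[L:\mathbb Q]$, so that $\sum_{v|p}w_v=1$. The height of
$a\in L$ is $\hgt(a)=\sum_vw_v\log^+|a|_v$. For $a\ne0$ the product formula gives
$\hgt(a)=\frac12\sum_vw_v\big|\log|a|_v\big|$. The heights of $ab$ and $a\pm b$
are at most $\hgt(a)+\hgt(b)+\log2$. A root of a nonzero polynomial of bounded
degree, whose coefficients have height at most $\Lambda$, has height
$\lesssim\Lambda+1$. See \cite{BG}. The following is also standard.

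\begin{lemma}\label{isolated}
Let $z\in\Qb^{\,r}$ be a common zero of $O(1)$ polynomials of bounded degree,
whose coefficients have height at most $\Lambda$. If their Jacobian matrix has
rank $r$ at $z$, then $\hgt(z_i)\lesssim_r\Lambda+1$ for each $i$.
\end{lemma}

\begin{proof}
Let $c$ be the vector of coefficients. The pairs $(c,z_i)$ that arise in this
way form a set that is constructible over $\mathbb Q$ and has finite fibres over
$c$. Write it as a finite union of sets $\{p_1=\dots=p_s=0,\ q\neq0\}$ defined by
integer polynomials. In the piece containing our pair, some $p_j(c,\cdot)$ is not
the zero polynomial, since otherwise the fibre would be infinite. The number
$z_i$ is a root of it.
\end{proof}

\section{Main results}

We first show that a set with small iterated sumset has a large subset with no
sizeable cluster at any place. On suitable curves such a subset has bounded
height, and this forces its sumsets to grow. Probabilities over a finite set
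refer to the uniform distribution.

\begin{definition}\label{reg}
Let $0<\eta\le1/2$ and $T\ge2$. A finite nonempty set $Y\subset\Qb^N$ is
\emph{$(\eta,T)$-regular} if the following holds. Let $\ell$ be an affine
function over $\Qb$, let $|\cdot|$ be an extension of $|\cdot|_p$ to $\Qb$, and
let $\rho>0$ satisfy $\Pr(|\ell|\le\rho)\ge\eta$. Then:
\begin{enumerate}
\item[(i)] if $T<p<\infty$, we have $|\ell|\le\rho$ on all of $Y$;
\item[(ii)] otherwise, $\Pr(|\ell|>e^s\rho)\le s^{-2}$ for all $s\ge T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{regular}
Given $B\ge1$ and $\eta$, there are $m$ and $T$ such that every finite nonempty
$Y_*\subset\Qb^N$ has an $(\eta,T)$-regular subset of size at least
$|Y_*|\,|mY_*|^{-2/B}$.
\end{theorem}

\begin{proof}
Put $J=\lceil2\cdot3^{2B/\eta}\rceil$. Choose in turn $q_0$ small, $m$ large and
$T$ large, each in terms of $B,\eta$ and the earlier choices. In this proof
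$\eps=1/m$. For independent finitely supported random variables $X,U$ in
$\Qb^N$, put
\[
\Phi(X,U)=H(X+U)-(1-\eps)H(U)\ge0.
\]
Let $\phi(Y)=\inf_U\Phi(X,U)$, where $X$ is uniform on $Y$.

We claim that a set $Y$ which is not regular can be partitioned into proper
subsets $Y_i$, of densities $p_i$, such that
\begin{equation}\label{claim}
\phi(Y)\ge\sum_ip_i\phi(Y_i)+B\eps\sum_ip_i\log(1/p_i).
\end{equation}
Suppose this is known, and let $\mu$ be the largest size of a regular subset of
$Y_*$. Induction on $|Y|$ gives $\phi(Y)\ge B\eps\log(|Y|/\mu)$ for all nonempty
$Y\subset Y_*$. On the other hand, let $S_j$ be a sum of $j$ independent uniform
elements of $Y_*$. We have $H(S_j)\le H(S_m)\le\log|mY_*|$ for $j\le m$, so some
$j<m$ has $H(S_{j+1})-H(S_j)\le\eps\log|mY_*|$. Taking $U=S_j$ gives
$\phi(Y_*)\le2\eps\log|mY_*|$, and the theorem follows. It remains to prove
\eqref{claim}.

\emph{The partition.} Let $\ell$, $|\cdot|$ and $\rho$ violate Definition
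\ref{reg}. Translating $Y$, we may assume that $\ell$ is linear. If (i) fails,
put $\rho_1=\rho_2=r=\rho$. If (ii) fails at $s$, cut $[0,s]$ into
$\lfloor\sqrt s\rfloor$ equal intervals. Since $2^{\lfloor\sqrt s\rfloor}>s^2$,
one of them, $[s_1,s_2]$, satisfies
$\Pr(|\ell|>e^{s_1}\rho)\le2\Pr(|\ell|>e^{s_2}\rho)$. Then put
$\rho_i=e^{s_i}\rho$ and $r=\sqrt{\rho_1\rho_2}$. In both cases let
\[
Y_0=\{|\ell|\le\rho_1\},\qquad Y_1=\{|\ell|>\rho_2\},\qquad
Y_2=Y\setminus(Y_0\cup Y_1),
\]
omitting $Y_2$ if it is empty, and write $q=p_1$. Then $p_0\ge\eta$, $q>0$ and
$p_2\le q$. When (ii) fails we also have $q>s^{-2}$ and
$\rho_2/r=r/\rho_1\ge e^{\sqrt s/2}$.

Let $X$ be uniform on $Y$, let $\iota$ be the index of the part containing $X$,
and let $X_i$ be uniform on $Y_i$. Then $\eta q\le H(\iota)\le\log3$, and
$H(\iota)\le3q\log(1/q)$ if $q\le q_0$.

\emph{The cells.} If $p<\infty$, let $\pi(w)$ be the closed ball of radius $r$
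containing $w\in\Qb$. If $p=\infty$, the absolute value comes from an embedding
in $\C$, and we let $\pi(w)$ be the cell containing $w$ in a randomly translated
square grid of side $r$. Define $\chi(w-w')=\Pr(\pi(w)=\pi(w'))$ and
$\delta=q^2/T$. Then:
\begin{enumerate}
\item[(a)] $\chi(z)\ge1-\delta$ if $|z|\le\rho_1$;
\item[(b)] if $|z|>\rho_2$, the functions $\chi(\cdot+jz)$ with $0\le j<J$ have
disjoint supports.
\end{enumerate}
Indeed, (a) is trivial for $p<\infty$, and for $p=\infty$ we have
$1-\chi(z)\le2\rho_1/r\le s^{-5}\le\delta$. For (b), let $0<j<J$. If
$T<p<\infty$ then $|jz|=|z|>r$, and otherwise $|jz|\ge|z|/J>3r$.

\emph{Conditioning on a cell.} Fix $U$. Let $W=\ell(U)$, let $W'$ be an
independent copy of $W$, and put
\[
\psi(z)=\E\chi(W+z-W'),\qquad\alpha=\psi(0).
\]
For a fixed $\pi$, write $\Pi=\pi(W)$. The chain rule gives
\begin{align*}
\Phi(X_0,U)&=H(X_0+U\mid\Pi)-(1-\eps)H(U\mid\Pi)+\eps H(\Pi)-H(\Pi\mid X_0+U)\\
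&\ge\phi(Y_0)+\eps H(\Pi)-H(\Pi\mid X_0+U).
\end{align*}
Now average over $\pi$. The mean collision probability of $\Pi$ is $\alpha$, so
the mean of $H(\Pi)$ is at least $\log(1/\alpha)$. By (a), $\Pi$ equals
$\pi(\ell(X_0+U))$ except with probability at most $\delta$, and otherwise it is
one of the eight adjacent cells. By Fano's inequality, the mean of
$H(\Pi\mid X_0+U)$ is at most $5\sqrt\delta=5q/\sqrt T\le B\eps H(\iota)$. Since
$\Phi(X,U)=I(\iota;X+U)+\sum p_i\Phi(X_i,U)$, the claim will follow from
\begin{equation}\label{gain}
I(\iota;X+U)+\eta\eps\log(1/\alpha)\ge2B\eps H(\iota).
\end{equation}

\emph{Detecting $\iota$.} In proving \eqref{gain} we may assume that
$\log(1/\alpha)\le2BH(\iota)/\eta$. In particular $J\alpha\ge2$. Let $E$ be the
event $\pi(\ell(X+U))=\pi(W')$. Then $I(\iota;X+U)\ge I(\iota;1_E)$ and
$\Pr(E\mid\iota=i)=\E\psi(\ell(X_i))$. By (a) and (b),
\begin{equation}\label{test}
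\Pr(E\mid\iota=0)\ge\alpha-\delta,\qquad
\sum_{0\le j<J}\psi(jz)\le1\quad\text{for }|z|>\rho_2.
\end{equation}

Suppose first that $q\le q_0$. Then
$1-\alpha\le(6B/\eta)q\log(1/q)\le\sqrt q/2$. So \eqref{test} shows that
$\Pr(E^c\mid\iota=0)$ and $\Pr(E\mid\iota=1)$ are at most $\sqrt q$, and hence
$\Pr(E^c)\le2\sqrt q$. Write $I(\iota;1_E)$ as a mean of relative entropies and
keep only the term $\iota=1$. This gives
\[
I(\iota;1_E)\ge q\Big((1-\sqrt q)\log\frac1{2\sqrt q}-\log2\Big)
\ge\frac q3\log\frac1q\ge\frac{H(\iota)}9,
\]
which proves \eqref{gain} for large $m$.

Suppose next that $q>q_0$. Let $u_z$ be the law of $\pi(W+z)$, regarded as a
random element of $\ell^2$. Then
$\E\|u_z-u_{z'}\|^2=2(\alpha-\psi(z-z'))$, so the triangle inequality gives
$\alpha-\psi(jz)\le j^2(\alpha-\psi(z))$. For $|z|>\rho_2$ we sum over $j$ and
use \eqref{test} to get
\[
1\le J\alpha-1\le J^3(\alpha-\psi(z)).
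\]
Thus $\Pr(E\mid\iota=0)-\Pr(E\mid\iota=1)\ge J^{-3}-\delta\ge J^{-3}/2$. By
Pinsker's inequality, $I(\iota;1_E)\ge\min(\eta,q_0)J^{-6}/4$. This is at least
$2B\eps\log3$ for large $m$, so \eqref{gain} holds again.
\end{proof}

\begin{theorem}\label{growth}
Given $d$ and $b>0$, there are $m$ and $c>0$ with the following property. Let
$\Gamma\subset\Qb^N$ be a closed irreducible curve of degree at most $d$, and
suppose that some affine function $t$ is nonconstant and nowhere zero on
$\Gamma$. Then $|mY|\ge c|Y|^b$ for every finite $Y\subset\Gamma$.
\end{theorem}

\begin{proof}
We may assume that $|Y|$ is large and that $\Gamma$ lies in no hyperplane, so
that $N\le d$. Fix an integer $N_0$. We prove the statement for all $d$ and all
$b<N_0$ by downward induction on $N$.

Let $N\ge N_0$. A proper linear subspace contains the tangent direction of only
$O(1)$ smooth points of $\Gamma$. So $\gtrsim|Y|^{N_0}$ tuples in $Y^{N_0}$
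consist of smooth points with independent tangent directions. Each such tuple is
isolated in its fibre under the sum map $\Gamma^{N_0}\to\Qb^N$. By B\'ezout's
theorem a fibre has at most $d^{N_0}$ isolated points. Hence
$|N_0Y|\gtrsim|Y|^{N_0}$.

Now let $N<N_0$, and choose $b<b'<N_0$. Let $m'$ be the value of $m$ supplied by
the induction hypothesis for dimension $N+1$, degree $d^2$ and exponent $b'$.
Implied constants below may depend on $d,b',N_0,m'$, but not on $\eta$ or $T$.
Take $\eta$ small in terms of these constants, and take $B$ with
$(1-2b/B)b'\ge b$. Let $m_1,T$ be given by Theorem \ref{regular}. Either
$|m_1Y|\ge|Y|^b$, or $Y$ has an $(\eta,T)$-regular subset $Z$ with
$|Z|\ge|Y|^{1-2b/B}$. So it suffices to find a bounded $m$ with
$|mZ|\gtrsim|Z|^{b'}$.

\emph{A plane model.} Let $h_0$ be the mean of $\hgt(t(P)/t(P'))$ over
$P,P'\in Z$. Dividing $t$ by one of its values, we arrange that
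$\E\hgt(t)\le h_0$ on $Z$. Let $Z_1$ consist of those $P\in Z$ which are smooth
points of $\Gamma$ with $dt\ne0$ and $\hgt(t(P))\le2h_0$. Then $|Z_1|\ge|Z|/3$.
A hyperplane contains at most $d$ points of $\Gamma$, so we can pick affinely
independent $P_0,\dots,P_N\in Z_1$.

Choose an affine function $x$ that has a pole on every branch of $\Gamma$ at
infinity, and separates each $P_j$ from the other points of $\Gamma$ with the
same value of $t$. These requirements exclude $O(1)$ proper subspaces of the
space of affine functions. So the values $x(P_j)$, which determine $x$, can be
taken to be integers of size $O(1)$. The map $(t,x)$ is finite, and it sends
$\Gamma$ onto an irreducible plane curve $F=0$ of degree at most $d$. This curve
misses the line $t=0$, so we may write
\[
F=tR(t,x)-1.
\]
Only one branch of it passes through the image of $P_j$, and $t-t(P_j)$ has a
simple zero on that branch. Hence $F_x\neq0$ at each $P_j$. Let $Z_2$ be $Z_1$
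with the $O(1)$ zeros of $F_x$ removed.

For a polynomial $S(t,x)$ with $\deg S<\deg F$, put $\xi_S=-tS/F_x$. Consider
the following linear conditions on $S$:
\begin{equation}\label{cond}
\xi_S(P_j)=0\quad(0\le j\le N),\qquad
\sum_{i=1}^{m'}\xi_S(V_i)=\sum_{i=1}^{m'}\xi_S(V_i'),
\end{equation}
the latter for all $V_i,V_i'\in Z_2$ with $\sum V_i=\sum V_i'$.

\emph{Case 1: some $S\ne0$ satisfies \eqref{cond}.} Since $F\nmid S$, the
function $\xi_S$ is not identically zero on $\Gamma$. It vanishes at all the
$P_j$, so it is not affine. The closure of its graph is therefore an irreducible
curve in $\Qb^{N+1}$ lying in no hyperplane. This curve has degree at most $d^2$,
and $t$ has no zero on it. By \eqref{cond}, the lift $Z'$ of $Z_2$ to it has
$|m'Z'|=|m'Z_2|$. The induction hypothesis gives $|m'Z|\gtrsim|Z|^{b'}$.

\emph{Case 2: only $S=0$ satisfies \eqref{cond}.} Select at most $d^2$ of the
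conditions which already force $S=0$. They involve $O(1)$ points $P$. Take as
unknowns the coefficients of $R$ and one number $x_P$ for each of these points.
Impose the equations $t(P)R(t(P),x_P)=1$. For each selected condition, impose
also the corresponding equation $x_{P_j}=x(P_j)$ or $\sum x_{V_i}=\sum x_{V_i'}$.

The true $R$, with $x_P=x(P)$, solves this system. A vector $(S,(\dot x_P))$ in
the kernel of the Jacobian matrix there has $\dot x_P=\xi_S(P)$. So $S$ satisfies
the selected conditions, and the vector is zero. By Lemma \ref{isolated}, the
coefficients of $R$ have height $\lesssim h_0+1$. Since $x(P)$ is a root of the
nonzero polynomial $F(t(P),\cdot)$, it follows that $\E\hgt(x)\lesssim h_0+1$
on $Z$.

Work in a number field containing all these data. For a place $v$, let $\rho_v$
be the least number with $\Pr(|t|_v\le\rho_v)\ge\eta$ on $Z$, and define
$\sigma_v$ in the same way for $x$. Both are positive, since $x$ has at most $d$
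zeros on $\Gamma$. Put $c_v=T+1$ if $v$ lies over $\infty$ or over a prime
$p\le T$, and $c_v=0$ otherwise. Regularity gives
\[
\E\log^+(|t|_v/\rho_v)\le c_v,\qquad\E\log^+(|x|_v/\sigma_v)\le c_v.
\]
Also $\Pr(|t|_v<\rho_v)<\eta\le1/2$, so $\sum w_v\log^+\rho_v\le2\E\hgt(t)$, and
likewise for $\sigma_v$. Let $\|R\|_v$ be the largest absolute value of a
coefficient of $R$, and set
\[
\Lambda_v=\log^+\|R\|_v+(d+1)\log^+\rho_v+d\log^+\sigma_v .
\]
Then $\sum w_v\Lambda_v\lesssim h_0+1$. From $1/t=R(t,x)$ we get
\[
\log(\rho_v/|t|_v)\le\Lambda_v+d\log^+(|t|_v/\rho_v)+d\log^+(|x|_v/\sigma_v)
+O(c_v).
\]
We use this only on the event $|t|_v<\rho_v$, which has probability less than
$\eta$. Thus $\E\big|\log(|t|_v/\rho_v)\big|\le\eta\Lambda_v+O(c_v)$, and so
\[
h_0\le\sum_vw_v\,\E\big|\log(|t|_v/\rho_v)\big|\lesssim\eta(h_0+1)+T^2.
\]
As $\eta$ is small, $h_0\lesssim T^2$.

So $t(Z_1)$ consists of $\gtrsim|Z|$ numbers of height $O(T^2)$. Let $a$ be an
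integer that is large in terms of $T$ and $N_0$. The sums $\sum_{i<N_0}a^it_i$
with $t_i\in t(Z_1)$ are distinct. Otherwise $a$ would be a root of a nonzero
polynomial with coefficients of height $O(T^2)$, whereas $\hgt(a)=\log a$. Hence
$|mZ|\gtrsim|Z|^{N_0}$ for $m=\sum_{i<N_0}a^i$.
\end{proof}

\begin{corollary}\label{divisor}
Let $F\in\C[x,y]$ have degree at most $d$ and be equal to a nonzero constant on
some line in $\C^2$. Let $A\subset\C$ be finite. Then $F$ has $\lesssim
K^Cn^\eps$ zeros in $A\times A$ that lie on no line contained in $\{F=0\}$, where
$C=C(d,\eps)$.
\end{corollary}

\begin{proof}
In affine coordinates $(t,u)$ in which the given line is $t=0$, the equation
$F=0$ reads $tR(t,u)=1$. At least a $1/d$ fraction of the zeros in question form
a set $Y$ on which $t$ is injective, and we may assume that $|Y|>d$. By Theorem
\ref{PR}, $|mY|\le K^{2m}n^2$ for all $m$.

Consider the $\mathbb Q$-algebra generated by the coefficients of $R$, the
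coordinates of the points of $Y$, and the inverses of the nonzero differences of
their $t$-coordinates. By the Nullstellensatz it has a homomorphism to $\Qb$.
The image $Y'$ of $Y$ has $|Y|$ distinct $t$-coordinates, satisfies
$|mY'|\le|mY|$, and lies on a curve $tR'(t,u)=1$. Some component of this curve
contains at least $|Y|/d$ points of $Y'$. Theorem \ref{growth} with $b=2/\eps$
gives $|Y|^{2/\eps}\lesssim K^{2m}n^2$.
\end{proof}

The corollary applies to every conic $\ell_1\ell_2=c$ with $c\ne0$, where
$\ell_1,\ell_2$ are affine functions with independent linear parts. We call such
conics \emph{central}. They contain no lines.

\begin{theorem}\label{sharp}
Let $f=Q(f_0)$ be non-degenerate of degree $k$. Suppose that, after possibly
interchanging $x$ and $y$, one of the following holds:
\begin{enumerate}
\item[(a)] $f_0=g(x+p(y))+q(y)$ with $\deg g\ge2$ and $\deg q\ge1$;
\item[(b)] $f_0$ is constant on some line in $\C^2$;
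\item[(c)] $f_0$ has degree at most $2$ in $x$;
\item[(d)] $f_0$ is a cubic whose leading form is not the cube of a linear form.
\end{enumerate}
Then for every finite $A\subset\R$ we have
\[
|f(A,A)|\gtrsim K^{-C}|A|^{2-\eps},\qquad C=C(k,\eps).
\]
\end{theorem}

Additive special forms and exceptional polynomials fall under (a).
Multiplicative special forms and homogeneous polynomials fall under (b).

\begin{proof}
We may assume that $f=f_0$. By the Cauchy--Schwarz inequality it suffices to
show that, after $O(n)$ points are removed from $A\times A$, the equation
$f(x,y)=f(x',y')$ has $\lesssim K^Cn^{2+\eps}$ solutions.

(a) The $O(n)$ pairs $(y,y')$ with $q(y)=q(y')$ give $O(n)$ solutions each. For
any other pair, $F(x,x')=f(x,y)-f(x',y')$ is a nonzero constant on the line
$x+p(y)=x'+p(y')$. It is nonconstant on every other line parallel to this one,
because $\deg g\ge2$. So $\{F=0\}$ contains no line, and Corollary \ref{divisor}
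applies.

(b) Let $f=\lambda_0$ on the given line. Remove the points where $f=\lambda_0$,
and the points on the at most $k$ parallel lines on which $f$ is constant. By
Corollary \ref{divisor}, each value of $f$ is taken at $\lesssim K^Cn^\eps$ of
the remaining points.

(c) Write $f=a(y)x^2+b(y)x+c(y)$. If $a=0$, then either $b$ has a root and (b)
applies, or $b$ is constant and (a) applies with the variables interchanged. Let
$a\ne0$, and put $\kappa=c-b^2/(4a)$. Suppose $\kappa$ is constant. Then either
$a$ has a root, which is also a root of $b$, or $f$ is a polynomial in $x+p(y)$
for some $p$. Again (b) or (a) applies.

If $\kappa$ is not constant, remove the points with $a(y)=0$. The $O(n)$ pairs
$(y,y')$ with $\kappa(y)=\kappa(y')$ give $O(n)$ solutions each. Every other pair
gives a central conic in $(x,x')$.

(d) Let $f_3$ be the leading form, and fix the difference $h\in(A-A)^2$ of the
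two points. In terms of their midpoint $z$, the equation is the conic
\[
\partial_hf(z)+\tfrac14f_3(h)=0.
\]
The determinant $\Delta(h)$ of its quadratic part is a multiple of the Hessian of
$f_3$, and is a nonzero quadratic form by hypothesis. The determinant of the
conic is $\frac14\Delta(h)f_3(h)$ plus a cubic form in $h$. So the conic is
central unless $h$ lies on a certain curve of degree at most $7$. The $O(K^2n)$
nonzero $h$ on that curve give $O(n)$ solutions each, and $h=0$ gives $n^2$
solutions. Corollary \ref{divisor} applies to the at most $K^4n^2$ other values
of $h$.
\end{proof}

\begin{theorem}\label{fivethirds}
Let $f$ be non-degenerate of degree $k$. Then for every finite $A\subset\R$,
\[
|f(A,A)|\gtrsim K^{-C}|A|^{5/3},\qquad C=C(k).
\]
If $f$ is not exceptional, one can take $C=10/3$.
\end{theorem}

\begin{proof}
By \eqref{exc} and Theorem \ref{sharp}(a), we may assume that $f$ is not
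exceptional. Note that $M\ge1/k$. Let $u=\lceil C_0M\rceil$, where $C_0$ is large
in terms of $k$. We may assume that $u\le n/4$. Form $L=\lfloor n/u\rfloor$
disjoint blocks of $u$ consecutive elements of $A$, and let $\delta$ be a median
of their diameters. Let $A'$ be the union of the blocks of diameter at most
$\delta$, and $A''$ the union of those of diameter at least $\delta$. Both have
at least $n/4$ elements. Put $D=(A-A)\cap[-\delta,\delta]$.

\emph{The set $D$ is small.} Tile $\R$ by intervals of length $\delta$. Call a
tile heavy if it and its two neighbours together contain more than $100Ku$
elements of $A+A$. There are at most $3n/(100u)$ heavy tiles, and each tile
contains at most $3u$ elements of any translate of $A''$. So if $a'-a\in D$ with
$a,a'\in A$, at least $n/8$ elements $b\in A''$ have $a+b$ outside the heavy
tiles. Each such $b$ gives a representation $a'-a=(a'+b)-(a+b)$. At most
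$Kn\cdot100Ku$ pairs of elements of $A+A$ can occur in this way, so
\begin{equation}\label{Dsmall}
|D|\lesssim K^2M.
\end{equation}

\emph{Many nearby solutions.} Call a product of two blocks a cell. A level set of
$f$ is a union of $O(1)$ monotone pieces, so it meets $O(L)$ cells. The number of
pairs consisting of a cell and a value of $f$ on that cell is therefore
$O(LMn)$, which is at most $n^2/32$ for large $C_0$. So at least $n^2/32$ points
of $A'\times A'$ share their cell and their value with another point. With
$C_h=\{z\in\R^2:f(z+h)=f(z)\}$, this gives
\begin{equation}\label{many}
n^2\lesssim\sum_{h\in D^2\setminus\{0\}}|C_h\cap(A\times A)|.
\end{equation}

\emph{Points on arcs.} Apart from at most $k$ lines, $C_h$ is a union of $O(1)$
points and graphs of strictly convex or concave functions. Suppose that such an
arc contains $r$ points of $A\times A$. Its $n^2$ translates by $A\times A$ meet
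pairwise at most once, and each contains $r$ points of $(A+A)^2$. Theorem
\ref{ST} gives $r\lesssim K^{4/3}n^{2/3}$. So the points and arcs contribute
$\lesssim K^{4/3}n^{2/3}|D|^2$ to \eqref{many}.

\emph{Points on lines.} Let $f_k$ be the leading form of $f$. If $C_h$ contains a
line of direction $e$, then $h\cdot\nabla f_k(e)=0$. Consider first the
directions with $\nabla f_k(e)\ne0$. Each of them occurs for at most $|D|$ values
of $h$.

Let $r(e)$ be the largest number of points of $A\times A$ on a line of direction
$e$. Suppose $2\le r\le r(e)<2r$. Translating a richest line by $A\times A$ gives
at least $n^2/(2r)$ distinct lines, each with at least $r$ points of $(A+A)^2$.
By Theorem \ref{ST} there are $\lesssim K^4n^2/r^2$ such directions. Hence
$\sum_{r(e)\ge r_0}r(e)\lesssim K^4n^2/r_0$ for $r_0\ge2$. Taking
$r_0=2K^2n|D|^{-1/2}$, we see that these lines contribute
\[
\lesssim|D|^2r_0+|D|K^4n^2/r_0\lesssim K^2n|D|^{3/2}.
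\]

There are at most $k$ directions $e$ with $\nabla f_k(e)=0$. Fix one. We claim
that the $h$ for which $C_h$ contains a line of direction $e$ lie on a curve of
degree $O(1)$, so that these lines contribute $O(|D|n)$.

Choose linear coordinates $(s,w)$ in which $e$ is the direction of the $w$-axis.
Write $h=(\sigma,\omega)$ and $f=\sum_{j\le d}c_j(s)w^j$, with $c_d\ne0$ and
$d\ge1$. If $C_h$ contains the line $s=s_0$, then
$f(s_0+\sigma,w+\omega)=f(s_0,w)$ for all $w$. In particular
$c_d(s_0+\sigma)=c_d(s_0)$. If this value is zero, there are $O(1)$ possibilities
for $\sigma$. Otherwise put $\gamma=c_{d-1}/(dc_d)$. Comparing coefficients gives
\[
\omega=\gamma(s_0)-\gamma(s_0+\sigma),\qquad\theta(s_0+\sigma)=\theta(s_0),
\]
where $\theta(s)$ is any coefficient of $f(s,w-\gamma(s))$ as a polynomial in
$w$. If all these coefficients were constant, then $c_d$ would be constant,
$\gamma$ would be a polynomial, and $f=Q(w+\gamma(s))$ would be exceptional. So
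some $\theta$ is a nonconstant rational function. Thus $(s_0,\sigma)$ lies on a
curve of degree $O(1)$, and so does its image $h$. This proves the claim.

Now \eqref{many} gives $n^2\lesssim K^{4/3}n^{2/3}|D|^2+K^2n|D|^{3/2}$. Hence
$|D|\gtrsim K^{-4/3}n^{2/3}$, and \eqref{Dsmall} yields
$M\gtrsim K^{-10/3}n^{2/3}$.
\end{proof}

\begin{remark}
For $f=x+y+(x-y)^2$, the construction in \cite[Section 4]{Po2} has the following
property. There is an absolute constant $C_1$ such that, for each $\theta>0$ and
arbitrarily large $d$, some arbitrarily large sets satisfy $K\le C_1^d$,
$|f(A,A)|\le\theta^dn^2$ and $\log n\lesssim_\theta d$. So $C$ must depend on
$\eps$ in Theorem \ref{sharp}, and the exponent in the next theorem cannot be
raised to $3-\eps$.
\end{remark}

\begin{theorem}\label{main}
Let $f\in\R[x,y]$ be non-degenerate of degree $k$. There is $c=c(k)>0$ such that
for every finite $A\subset\R$,
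\[
|A+A||f(A,A)|\gtrsim|A|^{33/13+c}.
\]
\end{theorem}

We must show that $KM\gtrsim n^{7/13+c}$. Theorem \ref{fivethirds} does this when
$K$ is small, and for larger $K$ we use the results quoted in Section 2.

\begin{proof}
Suppose first that $f$ is neither special nor exceptional. By Theorems
\ref{fivethirds} and \ref{SZ},
\[
(KM)^{10}=(K^{10}M^3)M^7\gtrsim n^2\cdot n^{7/2}.
\]
So $KM\gtrsim n^{11/20}$, and $11/20>7/13$.

Suppose next that $f=Q(u(x)v(y))$, or that $f=Q(u(x)+v(y))$ with
$\deg u,\deg v\ge2$. Take $(\varphi_1,\varphi_2)=(\log|u|,\log|v|)$ or $(u,v)$
respectively. For $i=1,2$, the function $\varphi_i$ is strictly convex or concave
on some interval containing a subset $A_i\subset A$ with $|A_i|\gtrsim n$.
Theorem \ref{SW} gives $KM\gtrsim n^{11/19-\eps}$, and $11/19>7/13$.

In the remaining case $f$ is exceptional. Moreover, either it is not special, or
it is $Q(y+g(x))$ up to interchanging the variables. In both situations
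$M\gtrsim K^{1/2}$. In the first this follows from Theorem \ref{SZ} and $K\le n$,
and in the second from Theorem \ref{PR} with $B=g(A)$. So
$KM\gtrsim n^{9/16}$ if $K\ge n^{3/8}$.

Let $C$ be as in Theorem \ref{fivethirds}, and put $\delta=1/(15C)$. If
$K\le n^\delta$, that theorem gives $M\gtrsim n^{3/5}$. Finally, if
$n^\delta\le K\le n^{3/8}$, then \eqref{exc} and Theorem \ref{DPS} give
\[
KM\gtrsim n^{-\eps}\min\big(n^{7/13}K^{1/13},\ n^{2/3}K^{-1/3}\big)
\ge n^{-\eps}\min\big(n^{(7+\delta)/13},\ n^{13/24}\big).
\]
Each of $9/16$, $3/5$ and $13/24$ exceeds $7/13$. Taking $\eps$ small in terms of
$k$ completes the proof.
\end{proof}

\end{document}
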